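\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\F}{{}_2F_1}
\newcommand{\kA}{\mathsf{A}}
\newcommand{\kB}{\mathsf{B}}
\newcommand{\kD}{\mathsf{D}}
\newcommand{\kT}{\mathsf{T}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\const}{\mathrm{const}}
\numberwithin{equation}{section}

\begin{document}

\title{BC type z-measures with a Jack parameter and Pfaffian point processes}
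\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spectral measures of the BC type $z$-measures for every Jack parameter $\theta>0$ and all Jacobi parameters $a,b>-1$. We compute their spherical functions, show that they are completely determined by point processes on $\R_{>0}\setminus\{1\}$, and prove a duality $\theta\leftrightarrow1/\theta$. For $\theta=\frac12$ and $\theta=2$ the processes are Pfaffian, with explicit kernels built from the Gauss hypergeometric function. For $\theta=1$ we recover Cuenca's determinantal kernel on a larger set of parameters. This solves the problem of harmonic analysis for all seven infinite-dimensional compact symmetric spaces of type BC.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Spherical representations of infinite-dimensional classical groups depend on infinitely many parameters. A measure on them can be studied by regarding these parameters as particles. Borodin and Olshanski \cite{BO} did so for the $zw$-measures of $U(\infty)$ and found a determinantal process, governed by the \textit{hypergeometric kernel}. Cuenca \cite{C} proved the analogous theorem for the BC type $z$-measures with Jack parameter $\theta=1$ and $a\geq b\geq-\frac12$. He obtained the same kernel and left a conceptual explanation open.

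Cuenca's theorem covers three of the seven symmetric spaces of type BC; the other four have $\theta=\frac12$ or $2$. It also describes only an image of the spectral measure, under a map that forgets some coordinates. In this paper we remove both limitations and explain the coincidence of kernels.

\subsection*{BC type $z$-measures}

Fix $\theta>0$ and $a,b>-1$. Let $\m_{a,b}$ be the probability measure on $[0,1]^N$ with density proportional to
\[
\prod_{i<j}|u_i-u_j|^{2\theta}\prod_iu_i^b(1-u_i)^a .
\]
Let $\Phi_\lambda$, for partitions $\lambda$ with at most $N$ parts, be its Jacobi polynomials, normalized by $\Phi_\lambda(1^N)=1$. Put
\[
(s)_\lambda=\prod_{(i,j)\in\lambda}\bigl(s+j-1-\theta(i-1)\bigr),\qquad S=a+b+2+2(N-1)\theta,\qquad r_\lambda(s)=\frac{(-1)^{|\lambda|}(-s)_\lambda}{(s+S)_\lambda}.
\]
The \textit{$z$-measure of level $N$} is
\[
P_N(\lambda)=\frac1{Z_N}\cdot\frac{r_\lambda(z)\,r_\lambda(z')}{\|\Phi_\lambda\|^2},
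\]
where $Z_N$ is the normalization constant. We call $(z,z')\in\C^2$ \textit{admissible} if
\[
zz'\neq0,\qquad(-z)_\lambda(-z')_\lambda\geq0\ \text{ for all partitions }\lambda,\qquad\Sigma:=z+z'+b>-1 .
\]
The main example is $z'=\bar z\notin\R$ with $\Re z>-\frac{b+1}2$. For $\theta=1$ these are the measures of \cite{C}. Our admissible set contains the one used there, and imposes no condition on $(z+a+b+1,z'+a+b+1)$.

\subsection*{Point processes on $\R_{>0}\setminus\{1\}$}

Let $\Omega$ be the set of triples $\omega=(\alpha;\beta;\gamma)$ with $\alpha_1\geq\alpha_2\geq\dots\geq0$, $1\geq\beta_1\geq\beta_2\geq\dots\geq0$, $\sum(\alpha_i+\beta_i)<\infty$ and $\gamma\geq0$. Set $x_i=(1+\alpha_i/\theta)^2$, $y_j=(1-\beta_j)^2$ and
\[
\phi_\omega(u)=e^{2\gamma(u-1)}\prod_j\bigl(1+(1-y_j)(u-1)\bigr)\prod_i\bigl(1-(x_i-1)(u-1)\bigr)^{-\theta}.
\]
The \textit{spectral measure} is the probability measure $\pi$ on $\Omega$ such that, for all $N$,
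\[
\sum_\lambda P_N(\lambda)\Phi_\lambda(u)=\int_\Omega\phi_\omega(u_1)\cdots\phi_\omega(u_N)\,\pi(d\omega)\qquad\text{in }L^2(\m_{a,b}).
\]
For $a\geq b\geq-\frac12$, the products on the right are the extreme points of the boundary of the BC branching graph \cite[Thms.~1.4 and 5.2]{OkOl2}. So this is the usual definition. The points $x_i,y_j$ that lie in $\X=\R_{>0}\setminus\{1\}$, counted with multiplicity, form a point process $\PP=\PP^\theta_{z,z',b}$.

\subsection*{The main theorem}

Let $\F^\theta$ be the hypergeometric series in Jack polynomials (see Section \ref{sec:notation}), and put
\[
F_N(u)=\frac{\F^\theta(-z,-z';\,b+1+(N-1)\theta;\,u_1,\dots,u_N)}{\F^\theta(-z,-z';\,b+1+(N-1)\theta;\,1^N)} .
\]

\begin{thmA}
Let $\theta>0$, $a,b>-1$, and let $(z,z')$ be admissible.
\begin{enumerate}
\item The spectral measure exists, is unique, and does not depend on $a$. It is characterized by
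\[
\int_\Omega\phi_\omega(u_1)\cdots\phi_\omega(u_N)\,\pi(d\omega)=F_N(u),\qquad N\geq1 .
\]
\item Almost surely $\gamma=0$ and $\beta_1<1$. Hence $\PP$ determines $\pi$.
\item The inversion $x\mapsto1/x$ maps $\PP^\theta_{z,z',b}$ to $\PP^{1/\theta}_{-z/\theta,\,-z'/\theta,\,b^*}$, where $b^*+1=(\Sigma+1)/\theta$.
\end{enumerate}
\end{thmA}

\begin{thmB}
Under the same hypotheses, $\PP$ is a simple point process for $\theta\in\{\frac12,1,2\}$. It is determinantal with the hypergeometric kernel for $\theta=1$, and Pfaffian for $\theta=\frac12,2$. The kernels are given in Theorem \ref{main}.
\end{thmB}

The function $F_N$ is also the type A spherical function of the $zw$-measure with $(w,w')=(0,b)$. So the two spectral measures coincide after a change of coordinates, which explains why the kernels of \cite{BO} and \cite{C} agree. For $\theta\notin\{\frac12,1,2\}$, Theorem A characterizes $\pi$, but we do not obtain closed formulas for the correlation functions.

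\subsection*{Harmonic analysis on big groups}

Special values of $(\theta,a,b)$ correspond to seven infinite symmetric spaces \cite[Sec.~6]{OkOl2}. The four not covered by \cite{C} are:
\begin{enumerate}
\item $O(2\infty)/O(\infty)\times O(\infty)$, with $(\theta,a,b)=(\frac12,-\frac12,-\frac12)$.
\item $Sp(\infty)/U(\infty)$, with $(\theta,a,b)=(\frac12,0,0)$.
\item $Sp(2\infty)/Sp(\infty)\times Sp(\infty)$, with $(\theta,a,b)=(2,1,1)$.
\item $O(2\infty)/U(\infty)$, with $(\theta,a,b)=(2,0,0)$ or $(2,2,0)$.
\end{enumerate}
The problem of harmonic analysis, as posed in \cite{C}, is to describe $\pi$. Theorems A and B solve it for all seven spaces. To our knowledge these four cases were open.

\subsection*{Jacobi ensembles and earlier work}

The $z$-measures were constructed by Olshanski and Osinenko \cite{OlOs1,OlOs2}. In \cite{OlOs2} they are viewed, through Carlson's theorem, as analytic continuations of the Selberg distributions in the number of particles. The $zw$-measures for general $\theta$ are due to Olshanski \cite{Ol2}. We reprove the parts of these constructions that we need.

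Our proof of Theorem B makes the continuation effective, and no limit $N\to\infty$ is taken. The moments of $\pi$ agree with rational continuations of the moments of finite Jacobi ensembles, but only finitely many of them need exist. We overcome this by showing that all relevant quantities are Laplace transforms in the parameter $b$.

For finite ensembles, the Pfaffian formula for ratios of characteristic polynomials, and the passage from it to correlation functions, are due to Borodin and Strahov \cite{BS}. The rank-one relation between symplectic and unitary ensembles goes back to \cite{W,AFNM}. Strahov \cite{S} found Pfaffian kernels for the related $z$-measures on partitions. Analogues of Theorem A(2) appear in \cite{Ko} for the Thoma simplex and in \cite{Q} for the Hua--Pickrell measures.

\subsection*{Organization of the paper}

Section \ref{sec:notation} lists the known results that we use. Sections \ref{sec:z} and \ref{sec:spectral} prove Theorem A. Section \ref{sec:jacobi} treats finite Jacobi ensembles, and Section \ref{sec:transfer} transfers their identities to $\PP$. Section \ref{sec:main} states and proves the kernel formulas.

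\section{Notation and Terminology}\label{sec:notation}

We write $\E$ for expectation and $p_k$ for the power sums. We also set
\[
c=b+1+(N-1)\theta,\qquad c'=a+1+(N-1)\theta,\qquad S=c+c' .
\]
For an admissible pair, the partitions $(1)$ and $(2)$ show that $z,z'$ are either conjugate, or real and of the same sign. Hence $z+b+1$ and $z'+b+1$ have positive real parts.

Let $C_\mu=C^\theta_\mu$ be the Jack polynomials (Macdonald's parameter is $1/\theta$), normalized by $\sum_\mu C_\mu=e^{p_1}$. They have nonnegative coefficients. Put
\[
\F^\theta(A,B;C;u)=\sum_\mu\frac{(A)_\mu(B)_\mu}{(C)_\mu}\,C_\mu(u).
\]
Facts (J1)--(J4) below are in \cite[VI.10]{M}, \cite{Kad,Kan} and \cite[Ch.~12--13]{Fo}.

\smallskip
\textbf{(J1)} We have $\sum_\mu(A)_\mu C_\mu(u)=\prod_i(1-u_i)^{-A}$ and
\[
\prod_{i\leq m}\prod_j(1-\xi_iu_j)^{-\theta}=\sum_{\ell(\mu)\leq m}(m\theta)_\mu\frac{C_\mu(\xi)}{C_\mu(1^m)}\,C_\mu(u).
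\]
The substitution $p_k\mapsto-p_k/\theta$ sends $C^\theta_\mu$ to $(-\theta)^{-|\mu|}C^{1/\theta}_{\mu'}$. Hence it sends the series $\F^\theta(A,B;C)$ to $\F^{1/\theta}(-A/\theta,-B/\theta;-C/\theta)$.

\smallskip
\textbf{(J2)} (Kadell's integral.) $\int C_\mu\,d\m_{a,b}=C_\mu(1^N)\,(c)_\mu/(S)_\mu$.

\smallskip
\textbf{(J3)} Let $t=\Re(C-A-B)-(N-1)\theta$. By Stirling's formula and the product formula for $C_\mu(1^N)$, the $\mu$-th term of $\F^\theta(A,B;C;1^N)$ is $O(\prod_i(\mu_i+1)^{-t-1})$. So the series converges uniformly on the closed unit polydisc if $t>0$, and is $k$ times continuously differentiable there if $t>k$. For $t>0$, Gauss' formula reads
\[
\F^\theta(-z,-z';C;1^N)=\prod_{i=0}^{N-1}g(C-i\theta),\qquad g(s)=\frac{\Gamma(s)\Gamma(s+z+z')}{\Gamma(s+z)\Gamma(s+z')} .
\]

\textbf{(J4)} (Kaneko's system.) The series $F=\F^\theta(A,B;C;u)$ satisfies, for $1\leq i\leq N$,
\begin{multline*}
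u_i(1-u_i)\partial_i^2F+\bigl[C-(N-1)\theta-(A+B+1-(N-1)\theta)u_i\bigr]\partial_iF\\
+\theta\sum_{j\neq i}\frac{u_i(1-u_i)\partial_iF-u_j(1-u_j)\partial_jF}{u_i-u_j}=ABF .
\end{multline*}

\textbf{(J5)} (Binomial formula, \cite[Prop.~2.3 and Rem.~2.5]{OkOl2}.) We have
\[
\Phi_\lambda(u)=\sum_{\mu\subseteq\lambda}k_{\lambda\mu}\frac{C_\mu(1-u)}{(c')_\mu},\qquad k_{\lambda\emptyset}=1,\quad k_{\lambda\lambda}\neq0 .
\]
The $k_{\lambda\mu}$ are continuous in $\theta$, and depend on $a,b$ only through $a+b$, polynomially.

\smallskip
\textbf{(J6)} (Type A boundary, \cite[Thm.~1.3]{OkOl1} together with \cite[Thm.~9.2]{Ol1}.) Suppose that each $f_N$ is a convex combination of the functions $C_\mu(u_1,\dots,u_N)/C_\mu(1^N)$, and that $f_N(u,1)=f_{N-1}(u)$. Then $f_N=\int\prod_j\phi_\omega(u_j)\,\pi(d\omega)$ for a probability measure $\pi$ on $\Omega$. In the notation of \cite{OkOl1}, $\alpha^+_i/\theta=x_i-1$, $\beta^+_j=1-y_j$ and $\gamma^+=2\gamma$. The parameters $\alpha^-,\beta^-,\gamma^-$ vanish because $f_1$ has no negative Fourier modes.

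\section{BC type $z$-measures}\label{sec:z}

Write $f_s=\prod_iu_i^s$ and $\langle f\rangle=\int f\,d\m_{a,b}$. The following formula is known (cf.\ \cite{OlOs1,OlOs2}); we include a short proof.

\begin{lem}\label{power}
If $\Re s>-b-1$, then $\langle f_s\Phi_\lambda\rangle=r_\lambda(s)\langle f_s\rangle$.
\end{lem}

\begin{proof}
By (J5) and (J2), the ratio $\langle f_s\Phi_\lambda\rangle/\langle f_s\rangle$ equals $\sum_{\mu\subseteq\lambda}k_{\lambda\mu}C_\mu(1^N)/(s+S)_\mu$. This is a monic polynomial in $s$ of degree $|\lambda|$, divided by $(s+S)_\lambda$. It suffices to find its roots for irrational $\theta$ and large $b$.

Let $s=j-1-\theta(i-1)$ with $(i,j)\in\lambda$; these $|\lambda|$ numbers are distinct. By (J1),
\[
f_s=\lim_{r\uparrow1}\sum_\mu r^{|\mu|}(-s)_\mu C_\mu(1-u)\quad\text{in }L^1(\m_{a,b}).
\]
If $\mu\supseteq\lambda$, then $(-s)_\mu=0$. Otherwise $C_\mu(1-u)$ is orthogonal to $\Phi_\lambda$, by (J5). So $s$ is a root.
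\end{proof}

The weights $P_N(\lambda)$ are nonnegative, because the factors of $(z+S)_\lambda$ and $(z'+S)_\lambda$ are positive or come in conjugate pairs. For $\Re z,\Re z'>-\frac{b+1}2$, Parseval's identity and Selberg's integral give
\begin{equation}\label{ZN}
Z_N=\frac{\langle f_{z+z'}\rangle}{\langle f_z\rangle\langle f_{z'}\rangle}=\prod_{i=0}^{N-1}\frac{g(c-i\theta)}{g(S-i\theta)} .
\end{equation}
By Stirling's formula, $|r_\lambda(z)r_\lambda(z')|\leq\const\,|r_\lambda(s)|^2$ locally uniformly in $(z,z')$, if $s\notin\R$ and $2\Re s<\Re(z+z')$. So the series for $Z_N$ converges for all admissible pairs, and its value \eqref{ZN} extends to them by analytic continuation.

\begin{prop}\label{expansion}
We have $\sum_\lambda P_N(\lambda)\Phi_\lambda=F_N$ in $L^2(\m_{a,b})$.
\end{prop}

\begin{proof}
Let $\Psi_\lambda=\Phi_\lambda/\Phi_\lambda(0)$. Exchanging $u\leftrightarrow1-u$ and $a\leftrightarrow b$ in (J5), and then comparing top terms, we get
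\[
\Psi_\lambda(u)=\sum_{\mu\subseteq\lambda}k_{\lambda\mu}\frac{C_\mu(u)}{(c)_\mu},\qquad\Phi_\lambda(0)=(-1)^{|\lambda|}\frac{(c)_\lambda}{(c')_\lambda}.
\]
Thus the coefficients of $C_\mu/(c)_\mu$ in the basis $\{\Psi_\lambda\}$ depend on $a,b$ only through $a+b$. We use this twice.

First, for an integer $k\geq\lambda_1$, the function $f_k$ is a multiple of $C_{(k^N)}$. By Lemma \ref{power}, its $\Psi_\lambda$-coefficient divided by $\langle f_k\rangle$ is $e_\lambda r_\lambda(k)$, where $e_\lambda=\Phi_\lambda(0)/\|\Phi_\lambda\|^2$. As $r_\lambda(k)\neq0$, the number $e_\lambda$ depends only on $a+b$.

Second, the $\Psi_\lambda$-coefficient $\Gamma_\lambda$ of $\F^\theta(-z,-z';c;u)$ depends only on $z,z'$ and $a+b$, as long as the series converges uniformly. Take $z$ large and $z'$ real with
\[
b^\circ:=-z'-1-(N-1)\theta\in(-1,\,a+b+1).
\]
Replace $(a,b)$ by $(a+b-b^\circ,b^\circ)$. For the new parameters $c=-z'$, so the series becomes $\prod_i(1-u_i)^z$. Moreover $\Phi_\lambda(0)=r_\lambda(z')$, whence $\|\Psi_\lambda\|^{-2}=e_\lambda r_\lambda(z')$. Lemma \ref{power}, reflected by $u\mapsto1-u$, now gives
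\[
\Gamma_\lambda=e_\lambda\,r_\lambda(z)\,r_\lambda(z')\,\Gamma_\emptyset .
\]
Return to the original $(a,b)$. After clearing denominators, this identity extends analytically to $\Re(z+z'+b)>-1$. By (J2), $\Gamma_\emptyset=\F^\theta(-z,-z';S;1^N)$. So, by (J3) and \eqref{ZN}, the $\Phi_\lambda$-coefficient of $F_N$ is $P_N(\lambda)$.
\end{proof}

\section{The spectral measure}\label{sec:spectral}

\subsection{Existence and moments}

\begin{lem}\label{kaneko}
(i) $F_N(u_1,\dots,u_{N-1},1)=F_{N-1}(u_1,\dots,u_{N-1})$.

(ii) Fix $z,z',N$ and $d$. For large $b$, the Taylor expansion of $F_N(1-u)$ at $u=0$ agrees with $\F^\theta(-z,-z';-\Sigma;u)$ up to degree $d$.
\end{lem}

\begin{proof}
Consider two symmetric solutions of (J4) with the same constant term, and put $\kappa=C-(N-1)\theta$. Multiply the $i$-th equation by $u_i$ and sum over $i$. This shows that the lowest homogeneous component of the difference of the two solutions is annihilated by
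\[
\sum_i\bigl(u_i^2\partial_i^2+\kappa u_i\partial_i\bigr)+\theta\sum_{i<j}\frac{u_i+u_j}{u_i-u_j}(u_i\partial_i-u_j\partial_j).
\]
This operator is triangular on monomial symmetric polynomials, with eigenvalues
\[
\kappa|\mu|+\sum_i\mu_i(\mu_i-1)+\theta\sum_{i<j}(\mu_i-\mu_j).
\]
So the solution is unique if $\kappa>0$, and it is unique up to degree $d$ if $|\kappa|$ is large.

For (i), take $\Re(z+z')$ large and set $u_N=1$ in the equations with $i<N$. The term $j=N$ becomes $-\theta u_i\partial_iF$, which yields the system for $F_{N-1}$, with $\kappa=b+1>0$. Then continue analytically in $z,z'$.

For (ii), the change $u\mapsto1-u$ turns the system for $F_N$ into the system with $C=-\Sigma$. For large $b$, the function $F_N$ is as smooth as we need, by (J3).
\end{proof}

\begin{proof}[Proof of Theorem A(1)]
For admissible pairs, $F_N$ is a convex combination of normalized Jack polynomials. Lemma \ref{kaneko}(i) and (J6) give a measure $\pi$ that represents all the $F_N$. By Proposition \ref{expansion} it is a spectral measure. It is unique, because the bounded functions $\omega\mapsto\phi_\omega(u)$, $u\in[0,1]$, separate points and their joint moments are prescribed.
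\end{proof}

We now write $\pi_b$ and $\E_b$ when $b$ varies and $z,z'$ are fixed. Each $\phi=\phi_\omega$ is a probability generating function, so derivatives at $u=1$ commute with $\E$. Write $\log\phi(1-u)=\sum_k\tau_ku^k$. Then Lemma \ref{kaneko}(ii) says that
\begin{equation}\label{moments}
\E_b\exp\Bigl(\sum_k\tau_kp_k\Bigr)=\F^\theta(-z,-z';-\Sigma)
\end{equation}
as symmetric functions, in each fixed degree, once $b$ is large. Thus the expectation of any polynomial in the $\tau_k$ is, for large $b$, a polynomial in $z,z'$ with coefficients rational in $\Sigma$.

\subsection{Dependence on $b$}

Define
\[
L=-\theta^{-1}\log\phi_\omega(0)=\frac{2\gamma}\theta+\sum_i\log x_i+\frac1\theta\sum_j\log\frac1{y_j}\in[0,\infty].
\]

\begin{lem}\label{tilt}
Almost surely $L<\infty$, so that $\beta_1<1$. For $s>0$, the measure $\pi_{b+s}$ is proportional to $e^{-sL}\pi_b$.
\end{lem}

\begin{proof}
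Fix $u\in[0,1]^N$. For a positive integer $r$, evaluate $F_{N+r}$ at $(u,0^r)$ and use (J3). Writing $F_N^{(b)}$ for $F_N$, we get
\begin{equation}\label{carlson}
\E_b\Bigl[\phi(0)^r\prod_j\phi(u_j)\Bigr]=Z(r)\,F_N^{(b+r\theta)}(u),\qquad Z(r)=\prod_{i\geq0}\frac{g(b+1+(r+i)\theta)}{g(b+1+i\theta)} .
\end{equation}
On $\Re s\geq b+1$ the function $g$ has no zeros or poles, and $g(s)=1+zz'/s+O(s^{-2})$. So $Z(r)$ is holomorphic and polynomially bounded on $\Re r\geq0$, and $Z(0)=1$. The factor $F_N^{(b+r\theta)}(u)$ is bounded there, since $|(c+r\theta)_\mu|\geq(c)_\mu$. The left side of \eqref{carlson} is bounded and holomorphic for $\Re r>0$.

By Carlson's theorem, \eqref{carlson} holds for all $r>0$. Taking $u=1^N$ and $r\downarrow0$ shows that $\phi(0)>0$ almost surely. The last claim follows from the uniqueness of $\pi$.
\end{proof}

The admissible values of $b$ form an open half-line. So Lemma \ref{tilt} has two consequences that we use below. The variable $L$ has a finite exponential moment. Also, $\E_bX$ is real-analytic in $b$ whenever $|X|$ is bounded by a polynomial in $L$.

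\begin{proof}[Proof of Theorem A(2)]
It remains to show that $\gamma=0$. Let
\[
\psi(u)=\frac{\phi'(u)}{\phi(u)}=2\gamma+\sum_j\frac{1-y_j}{1+(1-y_j)(u-1)}+\theta\sum_i\frac{x_i-1}{1-(x_i-1)(u-1)} .
\]
We have $|\psi|,|\psi'|\leq\const\cdot L$ locally uniformly off $(-\infty,0]\cup[1,\infty)$, and uniformly on the ray $u=1+ir$, $r\geq1$.

Apply (J4) to $F_N=\E\prod_j\phi(u_j)$ and let all $u_j$ tend to $u\in(0,1)$. This gives
\[
\E\bigl[\phi(u)^N(X+NY)\bigr]=0,\qquad N\geq1,
\]
where $Y=\theta u\psi+\theta\bigl(u(1-u)\psi\bigr)'$ and
\[
X=u(1-u)\bigl(\psi^2+(1-\theta)\psi'\bigr)+\bigl(b+1-\theta-(1-\theta-z-z')u\bigr)\psi-zz' .
\]
Since $0<\phi(u)\leq1$, Carlson's theorem extends this identity to all $N>0$. Letting $N\downarrow0$ gives $\E X=0$.

Continue $\E X=0$ analytically to $u=1+ir$, divide by $u^2$, and let $r\to\infty$. Then $\psi\to2\gamma$ and $\psi'\to0$, so dominated convergence gives $\E\gamma^2=0$.
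\end{proof}

\subsection{Duality}

\begin{proof}[Proof of Theorem A(3)]
The dual parameters are admissible, and their value of $\Sigma+1$ is $(b+1)/\theta$. The inverted configuration, with Jack parameter $1/\theta$, has the generating function
\[
\phi^*(u)=e^{-L}\phi(1-u)^{-1/\theta}.
\]
By Lemma \ref{tilt},
\[
\E_b\prod_{j\leq N}\phi^*(u_j)=\const\cdot\E_{b+N}\exp\Bigl(-\theta^{-1}\sum_k\tau_kp_k(u)\Bigr).
\]
By \eqref{moments} and (J1), for large $b$ each Taylor coefficient of the last expectation equals that of
\[
\F^{1/\theta}\bigl(z/\theta,\,z'/\theta;\,(\Sigma+N)/\theta;\,u\bigr).
\]
The Taylor coefficients of $\phi^*$ lie in $[0,1]$, so by analyticity the same holds for all admissible $b$. Finally $(\Sigma+N)/\theta=b^*+1+(N-1)/\theta$. Normalizing at $u=1^N$ and applying Theorem A(1) finishes the proof.
\end{proof}

From now on we use the random functions
\[
H(\zeta)=\phi_\omega\Bigl(\frac\zeta{\zeta-1}\Bigr)=\prod_{x\in\PP}\Bigl(\frac{\zeta-x}{\zeta-1}\Bigr)^{m(x)},\qquad G=\frac{H'}H,
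\]
where $m(x)=1$ for $x<1$ and $m(x)=-\theta$ for $x>1$. Note that $\sum_{x\in\PP}|m(x)\log x|=\theta L$.

\section{Jacobi ensembles}\label{sec:jacobi}

\subsection{The special functions}

Let $\Lambda=\Gamma(z+b+1)\Gamma(z'+b+1)$. With $\F$ denoting the Gauss function, define
\begin{align*}
R_0(\zeta)&=\F\bigl(z,z';\Sigma;\tfrac1{1-\zeta}\bigr),\\
R_1(\zeta)&=\tfrac1{\zeta-1}\,\F\bigl(z+1,z'+1;\Sigma+2;\tfrac1{1-\zeta}\bigr),\\
Q_0(\eta)&=\frac{zz'\Lambda}{\Sigma\,\Gamma(b+1)\Gamma(\Sigma+2)}\,\tfrac1{\eta-1}\,\F\bigl(1-z,1-z';b+1;\tfrac\eta{\eta-1}\bigr),\\
Q_1(\eta)&=\frac{\Lambda}{\Gamma(b+1)\Gamma(\Sigma+1)}\,\F\bigl(-z,-z';b+1;\tfrac\eta{\eta-1}\bigr).
\end{align*}
The $R_i$ are holomorphic on $\widehat\C\setminus[0,1]$, and the $Q_i$ on $\C\setminus[1,\infty)$. Put $\sigma(\zeta)=\zeta(\zeta-1)$ and
\[
\n_\pm=2\sigma\frac d{d\zeta}+\sigma'\pm(\Sigma\zeta-b).
\]
We have $\n_-\zeta^{-k}=-(\Sigma+2k-2)\zeta^{1-k}+\dots$. So if $f$ is holomorphic on $\widehat\C\setminus[0,1]$ and $\Sigma\notin\{0,-2,-4,\dots\}$, there is a unique preimage $\n_-^{-1}f$ that is holomorphic there and vanishes at $\infty$. For $\Sigma>0$ it is
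\begin{equation}\label{ninv}
\n_-^{-1}f(\zeta)=-\frac1{2(\zeta-1)}\int_0^1r^{\Sigma/2-1}\Bigl(\frac{\zeta-1}{\zeta-r}\Bigr)^{(z+z'+1)/2}f(\zeta/r)\,dr .
\end{equation}
Let $U=\n_-^{-1}R_1$. With the operators acting on the first variable, define
\begin{align*}
\kT(\zeta,\eta)&=\frac{R_0(\zeta)Q_1(\eta)-R_1(\zeta)Q_0(\eta)}{\eta-\zeta},\\
\kB(\zeta,\eta)&=\kT(\zeta,\eta)-\Sigma\,U(\zeta)Q_0(\eta),\\
\kA(\zeta,\zeta')&=\n_-^{-1}\Bigl(\frac{R_0(\zeta)R_1(\zeta')-R_1(\zeta)R_0(\zeta')}{\zeta-\zeta'}+\Sigma\,R_0(\zeta)U(\zeta')\Bigr),\\
\kD(\eta,\eta')&=\n_+\Bigl(\frac{Q_0(\eta)Q_1(\eta')-Q_1(\eta)Q_0(\eta')}{\eta'-\eta}\Bigr)-\Sigma\,Q_1(\eta)Q_0(\eta').
\end{align*}

\begin{rem}\label{removable}
These four kernels are analytic in $b$ on the whole admissible half-line, because the singularity at $\Sigma=0$ is removable. Indeed, $R_0+zz'R_1/\Sigma$ and $Q_0+zz'Q_1/\Sigma$ are regular there, and substituting them for $R_0,Q_0$ does not change the three quotients. The pole of $\n_-^{-1}f$ is proportional to $f(\infty)$. This value is $0$ for $f=R_1$, and is $\Sigma U(\zeta')$ in the definition of $\kA$.
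\end{rem}

\subsection{Ratios of characteristic polynomials}

The identity that we want is
\begin{equation}\label{ratio}
\det\Bigl[\frac1{\eta_j-\zeta_i}\Bigr]_{i,j=1}^n\ \E\prod_{i=1}^n\frac{H(\eta_i)}{H(\zeta_i)}=
\begin{cases}
\det\bigl[\kT(\zeta_i,\eta_j)\bigr]_{i,j=1}^n,&\theta=1,\\[4pt]
\Pf\begin{bmatrix}\kA(\zeta_i,\zeta_j)&\kB(\zeta_i,\eta_j)\\-\kB(\zeta_j,\eta_i)&\kD(\eta_i,\eta_j)\end{bmatrix}_{i,j=1}^n,&\theta=2 .
\end{cases}
\end{equation}
We first prove it for finite ensembles. Let $M$ be a positive multiple of $\theta$, and let $z=-M$, $b<1$ and $z'<z+1$, with $\Sigma\notin\mathbb Z$. These parameters need not be admissible. Take $M/\theta$ random points in $(0,1)$ with density proportional to
\begin{equation}\label{jacobi}
\prod_{i<j}|x_i-x_j|^{2\theta}\prod_ix_i^{\theta-1-b}(1-x_i)^{z-z'+\theta-1},
\end{equation}
and set $H(\zeta)=\prod_i\bigl(\frac{\zeta-x_i}{\zeta-1}\bigr)^{-\theta}$. By (J1) and (J2), applied to $\xi_i=1-x_i$, this ensemble satisfies \eqref{moments} in all degrees. Put
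\[
\widehat Q_1(\eta)=\F\bigl(-z,-z';-\Sigma;\tfrac1{1-\eta}\bigr),\qquad
\widehat Q_0(\eta)=\frac\varkappa{\eta-1}\,\F\bigl(1-z,1-z';2-\Sigma;\tfrac1{1-\eta}\bigr),
\]
where $\varkappa=zz'(z+b)(z'+b)/\bigl(\Sigma^2(\Sigma^2-1)\bigr)$.

\begin{prop}\label{finite}
For the ensemble \eqref{jacobi}, with $Q_i$ replaced by $\widehat Q_i$, the kernels $\kA,\kD$ are antisymmetric and \eqref{ratio} holds.
\end{prop}

\begin{proof}
\textbf{Step 1.} Let $w=\const\cdot x^{-b}(1-x)^{z-z'}$ and $(f_1,f_2)=\int_0^1f_1f_2\,w\,dx$. Let $\p_k$ be the monic orthogonal polynomials, and choose the constant so that $(\p_{M-1},\p_{M-1})=1$. Put $c_\eta(x)=1/(\eta-x)$ and $\q_k(\eta)=(c_\eta,\p_k)$. The classical formulas for Jacobi polynomials and Jacobi functions of the second kind read
\[
\p_{M-i}(\zeta)=(\zeta-1)^MR_i(\zeta),\qquad\q_{M-i}(\eta)=(\eta-1)^{-M}\widehat Q_i(\eta),\qquad i=0,1 .
\]
In the rest of the proof we absorb the factors $(\zeta-1)^M$ and $(\eta-1)^{-M}$ into the kernels. This replaces $H(\zeta)^{-1}$ by $\prod_i(\zeta-x_i)^\theta$. It also replaces $\n_-$ by $\n=2\sigma\partial+(\sigma w)'/w$, and $\n_+$ by $\widetilde\n=w\,\n\,w^{-1}$.

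Let $V$ be the space of polynomials of degree less than $M$, and $P$ the orthogonal projection onto $V$. The Christoffel--Darboux formula gives the kernel $P(x,y)$, and also
\begin{equation}\label{CD}
(1-P)c_\eta(\zeta)=\kT(\zeta,\eta),\qquad
\bigl(c_\eta,(1-P)c_{\eta'}\bigr)=\frac{\q_M(\eta)\q_{M-1}(\eta')-\q_{M-1}(\eta)\q_M(\eta')}{\eta'-\eta}.
\end{equation}

\textbf{Step 2.} Let $\theta=2$. The operator $\n$ is skew-adjoint, and
\[
\langle f_1,f_2\rangle:=\int_0^1(f_1f_2'-f_1'f_2)\,\sigma w\,dx=(f_1,\n f_2).
\]
This form is nondegenerate on $V$: by de Bruijn's formula, its Pfaffian is proportional to the total mass of \eqref{jacobi}. Let $K$ be the inverse of $P\n$ on $V$. It has an antisymmetric kernel $K(x,y)$.

Comparing leading coefficients gives $\n f=P\n f-\Sigma\,(\p_{M-1},f)\,\p_M$ for $f\in V$. As $(\p_{M-1},K\p_{M-1})=0$, we get $\n K\p_{M-1}=\p_{M-1}$, that is, $K\p_{M-1}=U$. We also get
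\[
\n_xK(x,y)=P(x,y)+\Sigma\,\p_M(x)U(y).
\]
Hence $K=\kA$.

Let $s_\eta=c_\eta-KP\n c_\eta$, which is $\langle\,,\rangle$-orthogonal to $V$. Moving $\n$ onto $K$ and using the last display, we find
\[
s_\eta(\zeta)=(1-P)c_\eta(\zeta)-\Sigma\,U(\zeta)\q_M(\eta)=\kB(\zeta,\eta).
\]
Next, $\n_xc_\eta+\widetilde\n_\eta c_\eta$ is constant in $x$. Together with \eqref{CD}, this gives
\[
\langle s_\eta,s_{\eta'}\rangle=(c_\eta,\n s_{\eta'})=\widetilde\n_\eta\bigl(c_\eta,(1-P)c_{\eta'}\bigr)-\Sigma\,\q_{M-1}(\eta)\q_M(\eta')=\kD(\eta,\eta').
\]

\textbf{Step 3.} Put $h(x)=\prod_i(\zeta_i-x)/(\eta_i-x)$, and let $\{f_k\}$ be the monomial basis of $V$. The space $V'=V\oplus\operatorname{span}(c_{\eta_1},\dots,c_{\eta_n})$ has the two bases $(hf_k,c_{\eta_j})$ and $(f_k,s_{\eta_j})$. The transition between them has determinant $1$, because $h(\infty)=1$.

Border the matrix of $\langle\,,\rangle$ on $V'$ by the $n$ evaluation functionals at $\zeta_1,\dots,\zeta_n$, and take the Pfaffian. Since $hf_k$ vanishes at every $\zeta_i$, the first basis gives
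\[
\pm\Pf[\langle hf_k,hf_l\rangle]\,\det[c_{\eta_j}(\zeta_i)].
\]
In the second basis, take the Schur complement of the block of $V$. By Step 2, the result is $\pm\Pf[\langle f_k,f_l\rangle]$ times the Pfaffian in \eqref{ratio}. By de Bruijn's formula,
\[
\Pf[\langle hf_k,hf_l\rangle]/\Pf[\langle f_k,f_l\rangle]=\E\prod_ih(x_i)^2 .
\]
This proves \eqref{ratio} up to a constant sign. The sign is $+$, as one sees from the poles at $\eta_i=\zeta_i$.

For $\theta=1$, take instead the determinant of the functionals $(\cdot,f_l)$ and the evaluations at the $\zeta_i$. Compute it in the bases $(hf_k,c_{\eta_j})$ and $(f_k,(1-P)c_{\eta_j})$, and use Andr\'eief's formula and \eqref{CD}.
\end{proof}

\section{From Jacobi ensembles to $z$-measures}\label{sec:transfer}

Fix $z,z'$ from an admissible pair, and use $\Sigma$ as the parameter in place of $b$. Each variable $\zeta$ or $\eta$ is replaced by its reciprocal $v$. Let $D_\varepsilon=\{v:|v+1|<1+\varepsilon\}$. Define $\RR$ as the class of functions of a large real $\Sigma$ and of $v\in D_0^k$ that have the form
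\[
f(\Sigma;v)=\Sigma^d\int_0^\infty e^{-\Sigma\ell}\kappa(\ell;v)\,d\ell,\qquad d\in\mathbb Z_{\geq0}.
\]
Here $\kappa$ is measurable in $\ell$ and, for some constant $K\geq4$, it is holomorphic in $v\in D_{\varepsilon(\ell)}^k$ and bounded there by $Ke^{K\ell}$, where $\varepsilon(\ell)=K^{-1}e^{-K\ell}$. Each derivative of $f$ extends continuously to the boundary point $v=0$ once $\Sigma$ is large. So $f$ has Taylor coefficients at $0$.

\begin{lem}\label{class}
(i) If each Taylor coefficient of $f\in\RR$ at $0$ vanishes for all large $\Sigma$, then $f=0$ for large $\Sigma$.

(ii) $\RR$ is a ring. It contains the rational functions of $\Sigma$ and the functions holomorphic near $\overline{D_0}{}^k$. It is closed under derivatives in $v$, under divided differences, and under $\n_-^{-1}$.

(iii) $R_i,Q_i\in\RR$, and the Taylor series of $Q_i$ is $\widehat Q_i$.

(iv) Fix an admissible $\Sigma_1$ and put $\mathcal Z=\E_{\Sigma_1}e^{-(\Sigma-\Sigma_1)L}$. If $X$ is a finite product of factors $H(\zeta)^{\pm1}$, then $\mathcal Z\,\E_\Sigma X\in\RR$. In particular $\mathcal Z\in\RR$.
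\end{lem}

\begin{proof}
(i) The Laplace transform is injective. So all Taylor coefficients of $\kappa(\ell;\cdot)$ at $0$ vanish for almost every $\ell$. As $0$ is an interior point of $D_{\varepsilon(\ell)}^k$, we get $\kappa=0$ for almost every $\ell$.

(ii) Products correspond to convolutions in $\ell$. Derivatives are handled by Cauchy's estimates, after increasing $K$. Divided differences are integrals of derivatives along segments, and the discs are convex. The substitution $r=e^{-2\ell}$ turns \eqref{ninv} into a convolution in $\ell$, and $v\mapsto rv$ preserves the discs.

(iii) We use two classical integrals, \cite[15.6.8]{DLMF} and \cite[7.512.10]{GR}:
\begin{align*}
R_0(\zeta)&=(\Sigma-1)\int_0^\infty e^{-(\Sigma-1)\ell}\,\F\Bigl(z,z';1;\frac{1-e^{-\ell}}{1-\zeta}\Bigr)d\ell,\\
Q_1(\eta)&=(\Sigma+1)\int_0^\infty e^{-(\Sigma+1)\ell}\,\F\Bigl(-z,-z';1;\frac{e^\ell-1}{\eta-1}\Bigr)d\ell .
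\end{align*}
For $v\in D_{\varepsilon(\ell)}$, both arguments are $O(e^\ell)$ and have real part at most $\frac34$. On that half-plane $\F$ grows polynomially, so $R_0,Q_1\in\RR$. Integrating the Taylor coefficients in the second formula gives $\widehat Q_1$.

The function $R_1$ is $\frac1{\zeta-1}R_0$ with $(z,z')$ replaced by $(z+1,z'+1)$. Likewise $Q_0$ is $\frac\varkappa{\eta-1}Q_1$ with $(z,z')$ replaced by $(z-1,z'-1)$. In both cases $b$ is unchanged, and the claims for $R_1,Q_0$ follow.

(iv) By Lemma \ref{tilt},
\[
\mathcal Z\,\E_\Sigma X=\Sigma\int_0^\infty e^{-\Sigma\ell}\,\E_{\Sigma_1}\bigl[Xe^{\Sigma_1L}\mathbf 1_{L\leq\ell}\bigr]\,d\ell .
\]
If $L\leq\ell$, then all points of $\PP$ are at most $e^\ell$. For such a point $x$, and for $\Re v\leq\frac12e^{-\ell}$,
\[
\Bigl|\log\frac{1-xv}{1-v}\Bigr|=\Bigl|\int_1^x\frac{sv}{1-sv}\,\frac{ds}s\Bigr|\leq|\log x| .
\]
Hence $H^{\pm1}$ is holomorphic on $D_{\varepsilon(\ell)}$ and bounded there by $e^{\theta\ell}$.
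\end{proof}

\begin{prop}\label{transfer}
Let $\theta\in\{1,2\}$. For each $n$ and all large $\Sigma$, the process $\PP$ satisfies \eqref{ratio} whenever $1/\zeta_i,1/\eta_i\in D_0$. Moreover, for all admissible parameters, $R_0Q_1-R_1Q_0=1$ and the kernels $\kA,\kD$ are antisymmetric.
\end{prop}

\begin{proof}
Multiply both sides of \eqref{ratio} by $\prod_{i,j}(1/\zeta_i-1/\eta_j)$. After a further multiplication by $\mathcal Z$, both belong to $\RR$, by Lemma \ref{class}. The operator $\n_+$ has a simple pole at $v=0$, but in $\kD$ it acts on a function divisible by $v$.

By Lemma \ref{class}(i), it suffices to compare Taylor coefficients, without the factor $\mathcal Z$. For large $\Sigma$, each coefficient is a polynomial in $z,z'$ with coefficients rational in $\Sigma$. On the left this follows from \eqref{moments}, and on the right from Lemma \ref{class}(iii).

The same expressions give the Taylor coefficients for the ensemble \eqref{jacobi}. By Proposition \ref{finite}, they agree for $z=-\theta,-2\theta,\dots$, each time for $(z',\Sigma)$ in a nonempty open set. Hence they agree identically.

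Antisymmetry is transferred in the same way. The identity $R_0Q_1-R_1Q_0=1$ is the residue at $\eta=\zeta$ of the case $n=1$. Both statements extend to all admissible $b$ by analyticity.
\end{proof}

\section{Main result: explicit correlation kernels}\label{sec:main}

\subsection{Statement of the main theorem}

Write $[f](x)=\frac1{2\pi i}\bigl(f(x-i0)-f(x+i0)\bigr)$. The formula for the jump of the Gauss function \cite[15.2.3]{DLMF} gives
\begin{equation}\label{jumps}
[Q_i]=WR_i\ \text{ on }(1,\infty),\qquad[R_i]=WQ_i\ \text{ on }(0,1),
\end{equation}
where
\[
W(x)=\begin{cases}
\dfrac{\Lambda\,x^{-b}(x-1)^{-z-z'}}{\Gamma(\Sigma+1)\Gamma(\Sigma+2)\Gamma(-z)\Gamma(-z')},&x>1,\\[10pt]
\dfrac{\Gamma(\Sigma+1)\Gamma(\Sigma+2)\,x^b(1-x)^{z+z'}}{\Lambda\,\Gamma(z+1)\Gamma(z'+1)},&x<1 .
\end{cases}
\]
For $x\in\X$ we define a functional $\mathsf r_x$, which acts on a variable $\zeta$, and a functional $\mathsf q_x$, which acts on a variable $\eta$:
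\[
\mathsf r_xf=\begin{cases}f(x),&x>1,\\ [f](x),&x<1,\end{cases}\qquad\qquad
\mathsf q_xf=\begin{cases}-\theta^{-1}[f](x),&x>1,\\ f(x),&x<1.\end{cases}
\]
In $\mathsf r_x\mathsf r_y\kA$ and $\mathsf q_x\mathsf q_y\kD$, the subscript $x$ refers to the first variable.

\begin{thm}\label{main}
Let $a,b>-1$, let $(z,z')$ be admissible, and let $\theta\in\{\frac12,1,2\}$. Then $\PP$ is simple, and its correlation functions $\rho_n$ with respect to the Lebesgue measure are as follows.
\begin{enumerate}
\item If $\theta=1$, then $\rho_n=\det[K(x_i,x_j)]$ with $K(x,y)=\mathsf r_x\mathsf q_y\kT$.
\item If $\theta=2$, then $\rho_n=\Pf[\mathbb K(x_i,x_j)]$ with
\[
\mathbb K(x,y)=\begin{bmatrix}\mathsf r_x\mathsf r_y\kA&\mathsf r_x\mathsf q_y\kB\\-\mathsf r_y\mathsf q_x\kB&\mathsf q_x\mathsf q_y\kD\end{bmatrix}.
\]
\item If $\theta=\frac12$, then $\rho_n=\Pf\bigl[(x_ix_j)^{-1}\mathbb K^*(1/x_i,1/x_j)\bigr]$. Here $\mathbb K^*$ is the kernel in (2) with $(z,z',b)$ replaced by $(-2z,-2z',2\Sigma+1)$.
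\end{enumerate}
At $x=y$, the kernel $K$ and the off-diagonal entries of $\mathbb K$ are defined by continuity, and the diagonal entries of $\mathbb K$ are $0$. These correlation functions determine the spectral measure $\pi$.
\end{thm}

\begin{rem}
In the notation of \cite{C}, $R_{>1}=R_0$ and $R_{<1}=Q_1$, while $S_{>1}$ and $S_{<1}$ are constant multiples of $R_1$ and $Q_0$. By \eqref{jumps}, $K$ is the hypergeometric kernel of \cite{C}, up to conjugation by a function.

For $\theta=2$ and $x,y>1$, put $\mathcal N=-\frac12W\n_-$. Then \eqref{jumps} gives
\[
\mathbb K(x,y)=\begin{bmatrix}\kA&\mathcal N_y\kA\\ \mathcal N_x\kA&\mathcal N_x\mathcal N_y\kA\end{bmatrix},\qquad
\rho_1=\tfrac12W\bigl(R_0'R_1-R_0R_1'+\Sigma R_0U\bigr).
\]
\end{rem}

\subsection{Proof of the main theorem}

Part (3) follows from part (2) and Theorem A(3). We treat $\theta=2$. The same steps apply to $\theta=1$, with determinants in place of Pfaffians, with $\kT$ in place of $\kB$, and with $\kA,\kD$ omitted.

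\smallskip
\textbf{Step 1: moments of $G$.} Put
\[
\widetilde\kB(\zeta,\eta)=\kB(\zeta,\eta)-\frac1{\eta-\zeta},\qquad\kB^\circ(\zeta)=\widetilde\kB(\zeta,\zeta).
\]
The latter is well defined because $R_0Q_1-R_1Q_0=1$. In \eqref{ratio}, take the constant term of the Laurent expansion in each $\eta_i-\zeta_i$. For distinct $\zeta_i$ we obtain
\begin{equation}\label{Gmoments}
\sum_{I\subseteq\{1,\dots,n\}}\det\Bigl[\frac{\mathbf 1_{i\neq j}}{\zeta_j-\zeta_i}\Bigr]_{i,j\in I}\ \E\prod_{i\notin I}G(\zeta_i)
=\Pf\begin{bmatrix}\kA(\zeta_i,\zeta_j)&\kB(\zeta_i,\zeta_j)\\-\kB(\zeta_j,\zeta_i)&\kD(\zeta_i,\zeta_j)\end{bmatrix}_{i,j=1}^n,
\end{equation}
where $\kB(\zeta_i,\zeta_i)$ stands for $\kB^\circ(\zeta_i)$.

We have $|G(\zeta)|\leq\const\cdot L$ locally uniformly on $\C\setminus[0,\infty)$. So, by Lemma \ref{tilt} and Remark \ref{removable}, both sides are analytic in the $\zeta_i$ and in $b$. Thus \eqref{Gmoments} holds for all admissible parameters and all distinct $\zeta_i\notin[0,\infty)$.

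\smallskip
\textbf{Step 2: distinct points.} Let $f\in C_c^\infty(\X)$ and let $f_\epsilon$ be its Poisson integral. Then
\[
\int f(x)\,\frac{G(x-i\epsilon)-G(x+i\epsilon)}{2\pi i}\,dx=\sum_{x\in\PP}m(x)\bigl(f_\epsilon(x)-f_\epsilon(1)\bigr).
\]
This is bounded by $\const\cdot L$ and tends to $\sum_{x\in\PP}m(x)f(x)$ as $\epsilon\to0$.

Apply this operation to \eqref{Gmoments} in $\zeta_1,\dots,\zeta_n$ successively, with test functions $f_i/m$, where the $f_i$ have disjoint supports. The terms with $I\neq\emptyset$ disappear, since they have no jump in the variables indexed by $I$. The left side becomes $\E\prod_i\sum_{x\in\PP}f_i(x)$.

On the right, all entries have continuous boundary values at distinct points of $\X$. For $\kA$, this follows by integrating its differential equation inside a half-plane. In each term of the Pfaffian, the index $i$ occurs once as a variable $\zeta$ and once as a variable $\eta$. Across $(1,\infty)$ only the dependence on $\eta$ jumps, and across $(0,1)$ only the dependence on $\zeta$ jumps. So the jump in $\zeta_i$, divided by $m(x_i)$, amounts to applying $\mathsf r_{x_i}$ and $\mathsf q_{x_i}$. In particular,
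\[
[\kB^\circ](x)=m(x)\lim_{y\to x}\mathsf r_x\mathsf q_y\kB=m(x)\rho_1(x).
\]
Hence, off the diagonals, the $n$-th correlation measure has density $\Pf[\mathbb K(x_i,x_j)]$.

\smallskip
\textbf{Step 3: simplicity.} Let $\zeta=x+i\epsilon$, with $x$ in a compact subset of $\X$. The case $n=2$ of \eqref{Gmoments} gives
\[
\E|G(\zeta)|^2=\frac{\widetilde\kB(\bar\zeta,\zeta)-\widetilde\kB(\zeta,\bar\zeta)}{2i\epsilon}-\kA(\zeta,\bar\zeta)\kD(\zeta,\bar\zeta)+O(1).
\]
The branch of $\widetilde\kB$ is determined by its second variable when $x>1$, and by its first variable when $x<1$. In both cases the first term equals $\pi|m(x)|\rho_1(x)/\epsilon+O(1)$.

For $x<1$, antisymmetry gives $\kD(\zeta,\bar\zeta)=O(\epsilon)$, and the differential equation gives $\kA(\zeta,\bar\zeta)=O(\log\frac1\epsilon)$. So the second term is bounded.

For $x>1$, antisymmetry gives $\kA(\zeta,\bar\zeta)=2i\epsilon\,\partial_1\kA(x,x)+O(\epsilon^2)$. The definitions and \eqref{jumps} show that
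\[
2\sigma W\,\partial_1\kA(x,x)=W\,(\n_-\kA)(x,x)=-[\kB^\circ]=2\rho_1 .
\]
Also $Q_0(\zeta)Q_1(\bar\zeta)-Q_1(\zeta)Q_0(\bar\zeta)\to-2\pi iW(x)$, by \eqref{jumps} and $R_0Q_1-R_1Q_0=1$. Therefore $\kD(\zeta,\bar\zeta)=\pi i\sigma W/\epsilon^2+O(1/\epsilon)$, and $-\kA\kD=2\pi\rho_1/\epsilon+O(1)$.

In all cases we obtain, locally uniformly,
\[
\frac\epsilon\pi\,\E|G(x+i\epsilon)|^2\longrightarrow m(x)^2\rho_1(x).
\]
Let $n_x$ be the multiplicity of $x$ in $\PP$, and let $0\leq f\in C_c(\X)$. For each configuration,
\[
\frac\epsilon\pi\int f(x)\,\frac{|G(x+i\epsilon)|^2}{m(x)^2}\,dx\longrightarrow\sum_xn_x^2f(x).
\]
Fatou's lemma gives $\E\sum_xn_x^2f(x)\leq\int f\rho_1=\E\sum_xn_xf(x)$. So $\PP$ is simple. Its correlation measures then do not charge the diagonals, and Step 2 describes them completely.

Finally, the number of points in a compact subset of $\X$ is at most $\const\cdot L$, which has a finite exponential moment. So the correlation functions determine $\PP$, and $\PP$ determines $\pi$ by Theorem A(2). \qed

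\end{document}
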